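\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\Cau}{\mathcal{C}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
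\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Complex magnetic fields and discrete spectrum]{Every complex magnetic field in the plane admits a gauge with discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the spectrum of the planar magnetic Laplacian depends on the choice of a complex vector potential. For every smooth magnetic field, we construct a smooth potential for which the maximal operator has compact resolvent and no spectrum in a prescribed disc. Thus no point of the spectrum, not even a Landau level, is common to all gauges. For bounded fields, our potential has bounded divergence and Gaussian growth. This growth is critical: if the field is also uniformly continuous and its real part is positive on average, then a potential with bounded divergence and slower growth yields the whole complex plane as spectrum, unless its imaginary part is bounded.
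\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
For a real vector potential $\A$, the spectrum of the magnetic Laplacian
\begin{equation}\label{operator}
L_\A=(-i\nabla-\A)^2\qquad\text{in}\qquad L^2(\R^2)
\end{equation}
depends only on the field $\B=\curl\A$. It is a half-line if $\B=0$ and consists of the Landau levels if $\B$ is a non-zero constant. Complex potentials, familiar since the work of Hatano and Nelson~\cite{HN} (see also \cite{K19}), destroy this principle, because a change of gauge becomes an unbounded similarity.

Krej\v{c}i\v{r}\'{i}k, Nguyen Duc and Raymond \cite{KNR1} posed the problems of realizing \eqref{operator} with non-empty resolvent set, and with compact resolvent. They solved the first when $\Im\A$ is form-bounded, with relative bound less than one, with respect to $L_{\Re\A}$. They solved the second when, in addition, one of $|\Re\B|$, $|\Im\B|$, $|\Im\A|$ tends to infinity. In \cite{KNR2} they treated a non-real constant field $b$ in the Landau gauge $b\,(0,x_1)$. There the spectrum is $\C$, and for $\Re b>0$ the eigenvalues are the complex Landau levels $b,3b,5b,\dots$. They asked what happens in other gauges.

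Montag and Ozawa \cite{MO} found the same eigenvalues in the transverse gauge and raised the question again. For gradient potentials, that is, for Schr\"odinger operators in weighted spaces, Gerhat and Siegl \cite{GS} obtained a non-empty resolvent set and an invariance theorem for the discrete spectrum when $\Im\A$ is dominated by the square root of an accretive electric potential.

These results suggest that a non-real constant field is incompatible with the existence of a resolvent, and that at least the Landau levels belong to the field rather than to the gauge. The objective of this paper is to show that both expectations are false. In fact, the two problems of \cite{KNR1} have a solution for \emph{every} field, if the gauge may be chosen. We also determine how fast such a gauge must grow.

\subsection{Main results}
All fields and potentials are smooth and complex-valued. As in \cite{KNR2}, we use the maximal realization, here with an optional electric potential:
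\[
\mathscr{L}_{\A,V}\,u=(L_\A+V)u,\qquad
\Dom(\mathscr{L}_{\A,V})=\{u\in L^2(\R^2):(L_\A+V)u\in L^2(\R^2)\}.
\]
This operator is closed and densely defined. We write $\mathscr{L}_\A=\mathscr{L}_{\A,0}$.

\begin{theorem}\label{Thm main}
Let $\B,V\in C^\infty(\R^2,\C)$ and $R>0$. There exists $\A\in C^\infty(\R^2,\C^2)$ with $\curl\A=\B$ such that $\mathscr{L}_{\A,V}$ is bijective and has a compact inverse of norm less than $1/R$. In particular, its spectrum is discrete and contained in $\{|\lambda|>R\}$.

If $\B$ and $V$ are bounded, then $\A$ can be chosen so that, for some $C>0$,
\begin{equation}\label{Gaussian}
|\dv\A(x)|\le C,\qquad |\A(x)|\le Ce^{C|x|^2}.
\end{equation}
\end{theorem}

The first statement requires no condition on the sign or the growth of $\B$ and $V$. It gives
\[
\bigcap_{\curl\A=\B}\Spec(\mathscr{L}_\A)=\emptyset\qquad\text{for every }\B.
\]
The constant field of \cite{KNR2} thus has essential spectrum $\C$ in one gauge and none in another. Since a change of gauge amounts to a change of weight, the theorem can also be stated without magnetic fields.

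\begin{corollary}\label{Cor weight}
For every operator $-\Delta+c_1\partial_{x_1}+c_2\partial_{x_2}+c_0$ with smooth complex coefficients on $\R^2$, there is a smooth weight $w>0$ such that its maximal realization in $L^2(\R^2,w\,\dd x)$ is bijective and has a compact inverse.
\end{corollary}

To our knowledge, this is new even for the free Laplacian. Our second theorem shows that the order of growth in \eqref{Gaussian} is optimal. We say that $\Re\B$ is \emph{positive on average} if there are $\beta,r_*>0$ such that
\begin{equation}\label{average}
\int_{|y-x|<r}\Re\B(y)\,\dd y\ge\beta r^2\qquad\text{for all }x\in\R^2,\ r\ge r_*.
\end{equation}
The opposite sign is reduced to this one by a reflection.

\begin{theorem}\label{Thm rigid}
Let $\B$ be bounded, uniformly continuous and satisfy \eqref{average}. Let $\curl\A=\B$ and
\begin{equation}\label{subGaussian}
\dv\Im\A\in L^\infty(\R^2),\qquad \log(1+|\Im\A(x)|)=o(|x|^2)\quad\text{as }|x|\to\infty.
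\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Im\A$ is bounded, then $\mathscr{L}_\A$ is m-sectorial.
\item If $\Im\A$ is unbounded, then $\Spec(\mathscr{L}_\A)=\C$. The same holds for every closed restriction of $\mathscr{L}_\A$ whose domain contains $C_c^\infty(\R^2)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor flux}
Let $\B$ be as in Theorem~\ref{Thm rigid}. It has a potential satisfying \eqref{subGaussian} with $\Spec(\mathscr{L}_\A)\ne\C$ if and only if there is $C>0$ such that
\begin{equation}\label{flux}
\Big|\int_\Omega\Im\B\Big|\le C\,|\partial\Omega|\qquad\text{for all smooth bounded open sets }\Omega\subset\R^2.
\end{equation}
\end{corollary}

For these fields, and among potentials with bounded divergence, the alternative is therefore sharp. If \eqref{flux} holds, a bounded imaginary part suffices to obtain a resolvent. If it fails, Gaussian growth is necessary and sufficient. It fails, for instance, for periodic fields with non-real mean.

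Condition \eqref{average} cannot be dropped. For $\A=\frac i2(-x_2,x_1)$, the operator acts on angular momentum $n$ as the self-adjoint operator $-\Delta-\frac14|x|^2$ shifted by $-in$, so its spectrum lies in $\R+i\Z$. We do not know whether the spectrum in Theorem~\ref{Thm main} can be empty, nor whether that theorem has an analogue in higher dimensions.

Let us describe the mechanism behind Theorem~\ref{Thm main} for $\B=0$. The weight is essentially $|f'|e^{-2\Re f}$, where $f$ is an entire function with a fine net of very sharp saddle points, at all of which $e^f$ is almost real. The weight forces the derivative of a real function $u$ in the direction of steepest descent to be almost zero at each saddle. As a result, all residues of $e^{-2f}(\partial u)^2/f'$ have essentially the same sign. The residue theorem then bounds each of them, and a Hardy inequality controls the rest of $\nabla u$. The argument is unchanged when $f$ is replaced by $-f$. It therefore applies to the adjoint as well, and this gives invertibility.

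Holomorphic phases with critical points were introduced in inverse problems by Bukhgeim~\cite{Bu}. Carleman estimates with finitely many critical points, on bounded domains and compact surfaces with boundary, are due to Imanuvilov, Uhlmann and Yamamoto \cite{IUY} and to Guillarmou and Tzou \cite{GT}. Our Hardy inequality comes from the Aharonov--Bohm inequality of Laptev and Weidl \cite{LW}; see \cite{MOR} for many solenoids. Squaring a spinor to obtain residues of a definite sign is a known way to prove uniqueness for Ising observables \cite{CHI}. The new point here is that tuning infinitely many critical values yields a global estimate for both the operator and its adjoint.

\subsection{General notations}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We identify $x\in\R^2$ with $z=x_1+ix_2$ and denote open discs by $D(z,r)$. The norm of $L^2(\R^2)$ is $\|\cdot\|$.
\item We write $\partial,\db$ for the Wirtinger derivatives, $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$, and
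\[
\nabla_\A=\nabla-i\A,\qquad\partial_\A=\partial-\tfrac i2(A_1-iA_2),\qquad\db_\A=\db-\tfrac i2(A_1+iA_2).
\]
For complex functions $\Psi$ and $\phi$, direct computations give
\begin{gather}
L_\A=-4\partial_\A\db_\A+\curl\A=-4\db_\A\partial_\A-\curl\A,\label{factor}\\
\partial_{\nabla^\perp\Psi}=e^{\Psi}\partial e^{-\Psi},\qquad
\db_{\nabla^\perp\Psi}=e^{-\Psi}\db e^{\Psi},\qquad
\nabla_{\A+i\nabla\phi}=e^{-\phi}\nabla_\A e^{\phi}.\label{gauge}
\end{gather}
\item The Cauchy transform of a compactly supported $F\in L^2$ is $\Cau F=\frac1{\pi z}*F$. We have $\db\Cau F=F$ and $\|\partial\Cau F\|=\|F\|$, and $\Cau\db G=G$ for $G\in C_c^\infty$.
\item In Sections~\ref{Sec gauge} and~\ref{Sec fast}, the constants implied by $\lesssim$, $\gtrsim$, $\approx$ and $O(\cdot)$ are absolute. Constants denoted by $C_*$ may depend on $\B$, $V$ and the parameter $\delta$, but not on the parameter $\tau$, on the point or on any index.
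\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{Sec gauge} constructs the entire function that defines the gauge. Section~\ref{Sec fast} contains the Carleman estimate and the proofs of Theorem~\ref{Thm main} and Corollary~\ref{Cor weight}. Section~\ref{Sec slow}, which is independent of these two, proves Theorem~\ref{Thm rigid} and Corollary~\ref{Cor flux}.

\section{Definition of the gauge}\label{Sec gauge}

The aim of this section is the following statement.

\begin{proposition}\label{Prop phase}
Let $\B,V$ be smooth and $0<\delta<\frac1{10}$. There are a smooth function $\psi$ with $\Delta\psi=\B$, a Lipschitz function $\eps:\C\to(0,1]$ and a smooth function $U\ge0$ tending to infinity, with the following property. For every sufficiently large $\tau$, there is an entire function $f$ such that, with
\[
\kappa=(\tau e^U/\eps)^{1/2},\qquad Z=\{z_j\}=\{f'=0\},\qquad d=\dist(\cdot,Z),\qquad S=\Im(f-\psi),
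\]
we have:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Pa} $|\nabla\eps|\le\delta$ and $\eps^2(|\B|+|V|)\le\delta$;
\item\label{Pb} $\delta^{-1}+\eps^{-1}+|\nabla\psi|+|\nabla\log\kappa|\le\kappa^{1/10}$ and $\eps|\nabla\log\kappa|\le\delta\log\kappa$;
\item\label{Pc} the discs $D_j=D(z_j,\eps(z_j)/4)$ are disjoint, $d\le6\eps$, and $|f'|\approx\kappa^2d$;
\item\label{Pd} $|e^{iS(z_j)}-1|\le\delta$ for all $j$.
\end{enumerate}
If $\B$ and $V$ are bounded, then $\eps$ is constant, $\Delta U$ is bounded and $|\nabla U|\le C_*(1+|z|)$.
\end{proposition}

\subsection{A canonical product}
Given positive numbers $(\eps_n)_{n\ge0}$, set $r_n=\sum_{l<n}\eps_l$ and $\mathcal{R}_k=\{r_k\le|z|<r_{k+1}\}$. Let $\eps$ be the radial function that equals $\eps_n$ on $|z|=r_n$ and is affine in $|z|$ in between.

\begin{lemma}\label{Lem mesh}
One can choose $\psi$ with $\Delta\psi=\B$ and $(\eps_n)$ so that $r_n\to\infty$,
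\begin{equation}\label{mesh}
(1-\delta)\eps_n\le\eps_{n+1}\le\eps_n\le1,\qquad (n+1)^2\eps_n\ \text{is non-decreasing},
\end{equation}
property \ref{Pa} holds, and $|\nabla\psi|\le C_*(k+1)^2$ on $\mathcal{R}_k$. For bounded $\B$ and $V$, the sequence can be taken constant.
\end{lemma}

\begin{proof}
Note that \eqref{mesh} implies $|\nabla\eps|\le\delta$ and $1/\eps\le C_*(k+1)^2$ on $\mathcal{R}_k$. In the bounded case, take for $\eps_n$ a small constant and set
\[
\psi(z)=\frac1{2\pi}\int\Big[\log|z-y|-\mathbf 1_{|y|>1}\Big(\log|y|-\Re\Big(\frac zy+\frac{z^2}{2y^2}\Big)\Big)\Big]\B(y)\,\dd y.
\]
For $|y|>1$, the gradient of the bracket has length $|z|^2|y|^{-2}|z-y|^{-1}$. Hence $|\nabla\psi|\le C_*(1+|z|)^2$.

In general, take any smooth solution of $\Delta\psi=\B$ and let
\[
\eps_n=\sum_{p\ge1}\frac{M_p}{(n+M_p)^2},\qquad M_1\ge\frac2\delta,\quad M_{p+1}\ge2M_p.
\]
Then \eqref{mesh} holds. The sum over $n\ge0$ of each term lies in $[1,2]$, so $r_n\to\infty$, and $r_{n+1}\le2p+2$ for $n<M_{p+1}$. Moreover, $\eps_n\le3/M_p$ if $n\ge M_p$ or $p=1$. We choose the integers $M_p$ so that $3(|\B|+|V|+|\nabla\psi|)\le\delta M_p$ on $D(0,2p+2)$. Then $\eps(|\B|+|V|+|\nabla\psi|)\le\delta$ everywhere.
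\end{proof}

For $n\ge1$, let $N_n=\lceil r_n/\eps_n\rceil$, so that $n\le N_n\le2r_n/\eps_n\le C_*n^3$. Define
\[
w_n=(z/r_n)^{N_n},\qquad u_n=\tfrac12\log(1+|w_n|^2),\qquad
\sigma_n=\prod_{l\le n}(1-w_l),\qquad U_n=\sum_{l\le n}u_l,
\]
and $\sigma=\sigma_\infty$, $U=U_\infty$. The zeros of $1-w_n$ are $N_n$ equally spaced points on $|z|=r_n$. Each zero $\zeta$ of $\sigma$ is therefore at distance at least $\eps(\zeta)$ from the others, and every $z$ is within $5\eps(z)$ of a zero.

\begin{lemma}\label{Lem product}
The function $\sigma$ is entire and $U$ is smooth. On $\mathcal{R}_k$ we have, uniformly in $1\le n\le\infty$,
\begin{gather}
|\sigma_n|\approx e^{U_n}\min\{1,\eps^{-1}\dist(\cdot,\sigma_n^{-1}(0))\},\label{sigma}\\
|\nabla U_n|\lesssim(k+1)/\eps,\qquad0\le\Delta U\lesssim\eps^{-2},\qquad U\gtrsim k^2.\label{U}
\end{gather}
Moreover, each $u_n$ is non-negative, radial and increasing, and
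\begin{equation}\label{increment}
u_n(r_n)-u_n(r_{n-1})\ge\tfrac14.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in\mathcal{R}_k$ and $\mu_n=\min\{|w_n|,|w_n|^{-1}\}$. For $n>k$, we have $N_n\log(r_n/|z|)\ge(r_n-|z|)/\eps_n\ge n-k-1$. The same computation gives $|w_n(r_{n-1})|\le e^{-1}$, which implies \eqref{increment}. For $n\le k$ and $p=\min\{n,k-n\}$, we have $|z|-r_n\ge p\,\eps_{2n}\ge p\,\eps_n/4$, so $N_n\log(|z|/r_n)\ge p/8$. Thus
\begin{equation}\label{mu}
\mu_n\le e^{-(n-k-1)}\quad(n>k),\qquad \mu_n\le e^{-\min\{n,k-n\}/8}\quad(n\le k).
\end{equation}
This proves locally uniform convergence, with all derivatives. Together with \eqref{increment}, it also gives $U\gtrsim k^2$.

The quotient $|1-w_l|e^{-u_l}$ lies between $(1-\mu_l)/(1+\mu_l)$ and $1+\mu_l$. By \eqref{mu}, any product of these quotients over indices $l\notin\{k,k+1\}$ is $\approx1$. For $l\in\{k,k+1\}$, the quotient is $\approx\min\{1,|1-w_l|\}\approx\min\{1,\eps^{-1}\dist(z,w_l^{-1}(1))\}$. Indeed, if $w_l(\zeta)=1$ and $z=\zeta e^{\xi/N_l}$ with $|\xi|\le1$, then $|1-w_l|\approx|\xi|\approx|z-\zeta|/\eps_l$. Since the zeros are separated, \eqref{sigma} follows.

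Finally, $|\nabla u_n|=|w_nw_n'|/(1+|w_n|^2)$ and $\Delta u_n=2|w_n'|^2/(1+|w_n|^2)^2$. For $n\le k+1$, these are $\lesssim1/\eps$ and $\lesssim\eps^{-2}$. For $n\le k$, we also have $\Delta u_n\lesssim\mu_n^2/\eps^2$. For $n>k+1$, we have $|\nabla u_n|\lesssim\mu_n/\eps_n$ and $\Delta u_n\lesssim\mu_n/\eps_n^2$, where $\eps_k/\eps_n\le(n-k+1)^2$. Summing with \eqref{mu} gives \eqref{U}.
\end{proof}

\subsection{Tuning the critical values}
A primitive of $\tau\sigma$ has all the required properties except \ref{Pd}. We correct its critical values one after the other.

\begin{proof}[Proof of Proposition~\ref{Prop phase}]
On $\mathcal{R}_k$, we have $\log\kappa\gtrsim\log\tau+k^2$, $\eps|\nabla\log\kappa|\lesssim k+1$ and $\eps^{-1}+|\nabla\psi|\le C_*(k+1)^2$. Hence \ref{Pb} holds for large $\tau$. The last assertion of the proposition follows from Lemma~\ref{Lem mesh} and \eqref{U}.

Enumerate the zeros $\zeta_1,\zeta_2,\dots$ of $\sigma$ by non-decreasing modulus, write $|\zeta_j|=r_{n(j)}$, and introduce the polynomials
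\[
q_j(z)=\frac{\sigma_{n(j)}(z)}{(z-\zeta_j)\,\sigma_{n(j)}'(\zeta_j)}.
\]
Then $q_j(\zeta_j)=1$, and $q_l(\zeta_j)=0$ for $l>j$. With $n=n(j)$, estimate \eqref{sigma} gives $|q_j|\lesssim e^{U_n-U_n(r_n)}$. Cauchy's inequality on discs of radius $\eps/(2k+2)$, on which $U_n$ varies by $O(1)$, yields
\begin{equation}\label{q}
|q_j(z)|+|q_j'(z)|\le C_*(k+1)^3e^{U_n(z)-U_n(r_n)},\qquad z\in\mathcal{R}_k.
\end{equation}
By \eqref{increment}, $U_n(r_n)\ge n/4$ and $U-U_n\ge(k-n)_+/4$ on $\mathcal{R}_k$. The exponent in \eqref{q} is thus at most $U(z)-\max\{n,k\}/4$. Since $N_n\le C_*n^3$, every sequence $t=(t_j)$ in $[-2\pi,2\pi]$ defines an entire function
\[
f_t(z)=\tau\int_0^z\sigma+i\sum_jt_jq_j(z),\qquad\text{and}\qquad|f_t'-\tau\sigma|\le C_*e^{U-k/8}\quad\text{on }\mathcal{R}_k.
\]

For large $\tau$, \eqref{sigma} now shows that $|f_t'-\tau\sigma|\le\frac12\tau|\sigma|$ outside the discs $D(\zeta_j,\eta_j)$, where
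\[
\eta_j=C_*\tau^{-1}\eps(\zeta_j)e^{-n(j)/8}.
\]
By Rouch\'e's theorem, $f_t'$ has one simple zero $z_j(t)$ in each of these discs, and no other zero. This gives the two geometric statements of \ref{Pc}, as well as $|f_t'|\approx\kappa^2d$ outside the discs $D(\zeta_j,\eps(\zeta_j)/8)$. In such a disc, the function
\[
\frac{f_t'(z)\,(z-\zeta_j)}{\tau\sigma(z)\,(z-z_j(t))}
\]
is holomorphic, has no zeros, and has modulus $\approx1$ on the boundary, hence also inside. So \ref{Pc} holds for every $t$.

It remains to choose $t$. Let $\vartheta_j(t)=\Im f_t(z_j(t))-\Im\psi(\zeta_j)$. Since $z_j(t)$ is a non-degenerate critical point, $\partial\vartheta_j/\partial t_l=\Re q_l(z_j(t))$. For $l\ge j$, \eqref{q} and \eqref{increment} give $|q_l'|\le C_*n(j)^3e^{-(n(l)-n(j))/4}$ on $D(\zeta_j,\eta_j)$. Therefore
\begin{equation}\label{triangular}
\sup_t\Big|\frac{\partial\vartheta_j}{\partial t_j}-1\Big|+\sum_{l>j}\sup_t\Big|\frac{\partial\vartheta_j}{\partial t_l}\Big|
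\le C_*\eta_j\,n(j)^6\le\frac{C_*}\tau.
\end{equation}
For large $\tau$, the intermediate value theorem allows us to choose successively $t_1,t_2,\dots$ in $[-2\pi,2\pi]$ with $\vartheta_j(t_1,\dots,t_j,0,0,\dots)\in2\pi\Z$. Let $f=f_t$ for the resulting sequence. It is the locally uniform limit of the functions given by the truncated sequences. So \eqref{triangular} yields $\dist(\vartheta_j(t),2\pi\Z)\le C_*/\tau$. As $|\psi(z_j)-\psi(\zeta_j)|\le C_*\eta_jn(j)^2\le C_*/\tau$, property \ref{Pd} follows.
\end{proof}

\section{When the potential may grow rapidly}\label{Sec fast}

This section proves Theorem~\ref{Thm main}. We use the objects of Proposition~\ref{Prop phase}, with $\delta$ smaller than an absolute constant determined by the arguments below. Set
\begin{equation}\label{A0}
\ba=\nabla^\perp\Re\psi,\qquad \A^\circ=\ba-i\nabla^\perp S=\nabla^\perp\psi+i\nabla\Re f,\qquad P=L_{\A^\circ}+V,\qquad K=\kappa+\kappa^2d.
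\end{equation}
Then $\curl\A^\circ=\B$. We call a positive locally Lipschitz function $m$ \emph{slow} if $\eps|\nabla\log m|\le4\delta$.

\begin{proposition}\label{Prop Carleman}
For every slow $m$ and every $v\in C_c^\infty(\R^2)$,
\begin{equation}\label{Carleman}
\int m\Big(\frac K\eps+\frac{\kappa^2}{\log^2\kappa}\Big)|v|^2\lesssim\int\frac{m\eps}K|Pv|^2.
\end{equation}
The same estimate holds for the formal adjoint $P^\dagger$.
\end{proposition}

The proof uses only \ref{Pa}--\ref{Pd}. These are invariant under $(f,\psi,V)\mapsto(-f,\overline\psi,\overline V)$, which changes $S$ into $-S$ and $P$ into $P^\dagger$. So it suffices to treat $P$.

\subsection{Two first-order estimates}
Fix $m$ and $v$, and define
\[
g_+=e^{-iS}\partial_{\A^\circ}v,\qquad g_-=e^{-iS}\,\overline{\db_{\A^\circ}v}.
\]
By \eqref{gauge}, $\partial_{\A^\circ}=e^{-iS}\partial_\ba e^{iS}$ and $\db_{\A^\circ}=e^{iS}\db_\ba e^{-iS}$. Hence, by \eqref{factor},
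\begin{equation}\label{g}
|g_+|^2+|g_-|^2=\tfrac12|\nabla_{\A^\circ}v|^2,\qquad|\db_{\pm\ba}\,g_\pm|=\tfrac14|Pv-Vv\pm\B v|.
\end{equation}
We shall compare the three quantities
\[
I=\int\frac{mK}\eps|v|^2,\qquad Q=\sum_\pm\int\frac m{\eps K}|g_\pm|^2,\qquad E=\sum_\pm\int\frac{m\eps}K|\db_{\pm\ba}\,g_\pm|^2.
\]
The same integrals over $D_j$, with $m$ replaced by $1$, are denoted by $I_j,Q_j,E_j$.

Let $k_j=|f''(z_j)/2|^{1/2}$. By \ref{Pc}, $k_j\approx\kappa(z_j)$. By \ref{Pb}, the function $1/\kappa$ is $\delta$-Lipschitz and $D(z_j,2/k_j)\subset D_j$. It follows that
\begin{equation}\label{K}
K\approx k_j\ \text{ in }D(z_j,2/k_j),\qquad K\approx|f'|\ \text{ outside }\textstyle\bigcup_jD(z_j,1/k_j).
\end{equation}

\begin{lemma}\label{Lem first}
We have
\[
I\lesssim Q\qquad\text{and}\qquad\int\frac{m\kappa^2}{\log^2\kappa}|v|^2\lesssim\sum_\pm\int\frac{m\kappa^2}{K^2\log^2\kappa}|g_\pm|^2.
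\]
\end{lemma}

\begin{proof}
Let $y$ be Lipschitz with compact support. Since $\nabla_{\A^\circ}=\nabla_\ba-\nabla^\perp S$ and $\dv\nabla^\perp S=0$, the cross term vanishes when we expand the square. With the diamagnetic inequality,
\[
\|\nabla_{\A^\circ}y\|^2=\|\nabla_\ba y\|^2+\|y\nabla S\|^2\ge\|\nabla|y|\|^2+\|y\nabla S\|^2.
\]
Outside the discs $D(z_j,1/k_j)$, we have $|\nabla S|\ge|f'|-\kappa^{1/10}\gtrsim K$. Poincar\'e's inequality gives
\[
k_j^2\int_{D(z_j,2/k_j)}|y|^2\lesssim\int_{D(z_j,2/k_j)}|\nabla|y||^2+k_j^2\int_{1<k_j|z-z_j|<2}|y|^2.
\]
Thus $\|Ky\|\le C_1\|\nabla_{\A^\circ}y\|$ with an absolute constant $C_1\geq1$.

Take $y=wv$ with $w^2=\mu\,(T\kappa+\kappa^2d)^{-p}$, where $T=4C_1$ and $(\mu,p)$ is $(m/\eps,1)$ or $(m\kappa^2/\log^2\kappa,2)$. Then $w^2\approx\mu K^{-p}$ and $|\nabla\log w|\le4\kappa^{1/10}+\kappa/T\le K/(2C_1)$. The term $v\nabla w$ can therefore be absorbed, and $\|Kwv\|\lesssim\|w\nabla_{\A^\circ}v\|$. We conclude by \eqref{g}.
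\end{proof}

For a pair $h=(h_+,h_-)$ of test functions, we also use the singular versions
\[
\mathcal{Q}(h)=\sum_\pm\int\frac m{\eps|f'|}|h_\pm|^2,\qquad\mathcal{E}(h)=\sum_\pm\int\frac{m\eps}{|f'|}|\db_{\pm\ba}\,h_\pm|^2.
\]
They are finite because $1/|f'|$ is locally integrable.

\begin{lemma}\label{Lem Hardy}
If $h_\pm\in C_c^\infty(\C\setminus Z)$, then $\mathcal{Q}(h)\lesssim\mathcal{E}(h)$.
\end{lemma}

\begin{proof}
Fix a sign and consider the real potential $\mathbf b=\pm\ba+\frac12\nabla^\perp\log|f'|$ on $\C\setminus Z$. Its curl is $\pm\Re\B$. Its circulation along any circle in $D_j$ centred at $z_j$ is $2\pi\gamma$ with $\gamma=\frac12+O(\delta)$. On such a circle of radius $r$, the tangential magnetic Laplacian has lowest eigenvalue $\dist(\gamma,\Z)^2/r^2$. Hence, for Lipschitz $y$ with compact support in $\C\setminus Z$,
\[
\int_{D_j}\eps^{-2}|y|^2\lesssim\int_{D_j}|\nabla_{\mathbf b}y|^2.
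\]
By \ref{Pa} and \ref{Pc}, the discs $D_j^*=D(z_j,12\eps(z_j))$ cover $\C$ with bounded overlap, and $\eps\approx\eps(z_j)$ on $D_j^*$. The Poincar\'e and diamagnetic inequalities give
\[
\int_{D_j^*}\eps^{-2}|y|^2\lesssim\int_{D_j^*}|\nabla_{\mathbf b}y|^2+\int_{D_j}\eps^{-2}|y|^2.
\]
Summing and using \eqref{factor}, we find
\[
\|y/\eps\|^2\lesssim\|\nabla_{\mathbf b}y\|^2=4\|\db_{\mathbf b}y\|^2\pm\int\Re\B\,|y|^2.
\]
The last term is absorbed by \ref{Pa}. Now take $y=(m\eps/|f'|)^{1/2}h_\pm$. By \eqref{gauge}, $\db_{\mathbf b}y=(m\eps/|f'|)^{1/2}\db_{\pm\ba}h_\pm+O(\delta|y|/\eps)$, and the error is absorbed as well.
\end{proof}

\subsection{Analysis near a saddle point}
We fix $j$, translate $z_j$ to $0$, and write $k=k_j$ and $\rho=\eps(z_j)/4$. On $D_j=D(0,\rho)$, properties \ref{Pa}--\ref{Pc} give
\begin{equation}\label{cell}
d=|z|,\quad\eps\approx\rho,\quad m\approx m(z_j),\quad\log\kappa\approx\log k,\quad K\approx\kappa^2(k^{-1}+|z|).
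\end{equation}
Moreover, $k^{-1/10}\lesssim\min\{\delta,\rho\}$.

Let $\nu$ solve $\Delta\nu=\Re\B$ in $D_j$ with zero boundary values. Then $|\nu|\lesssim\delta$, and $\Re\psi-\nu=\Re F$ for a holomorphic function $F$. Define on $D_j$
\[
H_j^\pm=\mathrm{const}\cdot e^{\pm(F-\Re\psi)}\,(f'(z)/z)^{1/2},\qquad H_j^\pm(0)=k.
\]
Then $\db_{\pm\ba}H_j^\pm=0$ and $|H_j^\pm|\approx\kappa$. On the disc $D(0,\kappa(0)^{-1/10}/4)\subset D_j$, property \ref{Pb} gives $\kappa\approx k$ and $|\nabla\psi|\lesssim k^{1/10}$. We apply the Schwarz lemma there to the holomorphic functions $f'(z)/z$ and $e^{\pm\Re(\psi-\psi(0))}H_j^\pm$. On that disc,
\begin{equation}\label{Taylor}
f(z)=f(0)+\tfrac12f''(0)z^2+O(k^{21/10}|z|^3),\qquad H_j^\pm(z)=k+O(k^{11/10}|z|).
\end{equation}

Set $G_j^\pm=g_\pm/H_j^\pm$ and let $c_j^\pm$ be the mean of $G_j^\pm$ over $D(0,2/k)$. We write $|c_j|^2=|c_j^+|^2+|c_j^-|^2$. By \eqref{cell},
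\begin{equation}\label{QjEj}
Q_j\approx\sum_\pm\int_{D_j}\frac{|G_j^\pm|^2}{\rho\,(k^{-1}+|z|)},\qquad E_j\approx\sum_\pm\int_{D_j}\frac{\rho\,|\db G_j^\pm|^2}{k^{-1}+|z|}.
\end{equation}
We fix $\chi_j\in C_c^\infty(D_j,[0,1])$, equal to $1$ on $D(0,\rho/2)$, with $|\nabla\chi_j|\lesssim1/\rho$.

\begin{lemma}\label{Lem local}
For $2/k\le r\le\rho/4$,
\[
\int_{D(0,r)}|\nabla G_j^\pm|^2+\frac1{k^2r^4}\int_{D(0,r)}|G_j^\pm-c_j^\pm|^2\lesssim\frac r\rho E_j+\frac{r^2}{\rho^2}Q_j.
\]
\end{lemma}

\begin{proof}
Write $G=G_j^\pm$. On $D(0,r)$, we have $G=\Cau F_1+\Cau F_2+\Cau F_3$, where
\[
F_1=\mathbf 1_{|z|<2r}\,\db G,\qquad F_2=\mathbf 1_{|z|\ge2r}\,\chi_j\db G,\qquad F_3=G\,\db\chi_j.
\]
By \eqref{QjEj}, $\|\nabla\Cau F_1\|^2\lesssim\|F_1\|^2\lesssim rE_j/\rho$. On $D(0,r)$, the Cauchy--Schwarz inequality gives
\[
|\nabla\Cau F_2|^2\lesssim\frac{E_j}\rho\int_{|y|>2r}\frac{\dd y}{|y|^3}\lesssim\frac{E_j}{\rho r},\qquad
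|\nabla\Cau F_3|^2\lesssim\rho^{-4}\int_{D_j}|G|^2\lesssim\frac{Q_j}{\rho^2}.
\]
This bounds the first term. The second follows from Poincar\'e's inequality, since replacing the mean over $D(0,r)$ by the mean over $D(0,2/k)$ costs at most a factor $O(k^2r^2)$.
\end{proof}

The next lemma is the only place where the tuning \ref{Pd} is used.

\begin{lemma}\label{Lem sign}
Let $\mathrm{res}_j=k_j^2\,c_j^+c_j^-/f''(z_j)$. For an absolute constant $C$,
\[
|c_j|^2\le8\Re\mathrm{res}_j+C\delta^2(I_j+Q_j+E_j).
\]
\end{lemma}

\begin{proof}
Choose $\omega\in\C$ with $|\omega|=1$ and $\omega^2f''(0)=-2k^2$. Use real coordinates $z=\omega(s+it)$, so that $\partial_s=\omega\partial+\overline\omega\db$. Let
\[
\ell=k^{-9/10},\qquad\Pi=\{|s|<\ell,\ |t|<1/k\}\subset D(0,2\ell),\qquad\Gamma=e^{-k^2(s+it)^2}.
\]
On $\Pi$, we have $|\Gamma|\approx e^{-k^2s^2}$ and $\psi-\psi(0)=O(\delta)$. So \eqref{Taylor} and \ref{Pd} give
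\[
e^{\Re(f-f(0))+iS}H_j^\pm=k\Gamma(1+O(\delta)).
\]
Let $u=e^{\Re(f-f(0))}v$. By \eqref{gauge} and \eqref{A0}, $\nabla_{\nabla^\perp\psi}u=e^{\Re(f-f(0))}\nabla_{\A^\circ}v$. Hence, on $\Pi$,
\[
\partial_su=k\,\omega\Gamma G_j^+(1+O(\delta))+k\,\overline{\omega\Gamma G_j^-}(1+O(\delta))+O\big(k^{1/10}e^{-k^2s^2}|v|\big).
\]

Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. We multiply the last identity by $k\chi(s/\ell)$ and integrate over $\Pi$. On the left, we integrate by parts in $s$ and use $\ell^{-1}|\chi'(s/\ell)|\,|u|\lesssim e^{-k^2s^2/2}|v|$. On the right, we use that $\int_\R\Gamma\,\dd s=\sqrt\pi/k$ for every $t$, so that
\[
\int_\Pi\chi(s/\ell)\,\Gamma=2\sqrt\pi\,k^{-2}(1+O(\delta)).
\]
Since $\|\Gamma\|_{L^1(\Pi)}\lesssim k^{-2}$ and $\|e^{-k^2s^2/2}\|_{L^2(\Pi)}\lesssim k^{-1}$, we obtain
\[
\big|\omega c_j^++\overline{\omega c_j^-}\big|\lesssim\delta|c_j|+k\sum_\pm\|G_j^\pm-c_j^\pm\|_{L^2(\Pi)}+k^{1/10}\|v\|_{L^2(\Pi)}.
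\]
By Lemma~\ref{Lem local} with $r=2\ell$, the middle term is $\lesssim k^2\ell^2(\ell/\rho)^{1/2}(Q_j+E_j)^{1/2}\lesssim k^{-1/5}(Q_j+E_j)^{1/2}$. The last term is $\lesssim k^{-2/5}I_j^{1/2}$. Therefore
\[
\big|\omega c_j^++\overline{\omega c_j^-}\big|^2\lesssim\delta^2\big(|c_j|^2+I_j+Q_j+E_j\big).
\]
The left-hand side equals $|c_j|^2+2\Re(\omega^2c_j^+c_j^-)=|c_j|^2-4\Re\mathrm{res}_j$, which proves the lemma.
\end{proof}

\subsection{The Carleman estimate}
\begin{proof}[Proof of Proposition~\ref{Prop Carleman}]
Only finitely many discs $D_j$ meet the support of $v$, so all sums below are finite.

\emph{Step 1: modification near the saddles.} Take $\theta_j\in C_c^\infty(D(z_j,2/k_j),[0,1])$, equal to $1$ on $D(z_j,1/k_j)$, with $|\nabla\theta_j|\lesssim k_j$. Set
\[
\hat g_\pm=g_\pm-\sum_j\theta_jH_j^\pm(G_j^\pm-c_j^\pm).
\]
Then $\hat g_\pm=c_j^\pm H_j^\pm$ near $z_j$, and on $D_j$,
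\[
\db_{\pm\ba}\hat g_\pm=(1-\theta_j)\db_{\pm\ba}g_\pm-H_j^\pm(G_j^\pm-c_j^\pm)\db\theta_j.
\]
With $k=k_j$ and $\rho=\eps(z_j)/4$, Lemma~\ref{Lem local} gives
\[
J_j:=\sum_\pm\int_{D(z_j,2/k)}|G_j^\pm-c_j^\pm|^2\lesssim\frac1{k^3\rho}\Big(E_j+\frac{Q_j}{k\rho}\Big).
\]
The term with $\db\theta_j$ contributes $O(m(z_j)\rho k^3J_j)$ to $\mathcal{E}(\hat g)$. The difference $g_\pm-\hat g_\pm$ contributes $O(m(z_j)kJ_j/\rho)$ to $Q$. Using \eqref{K} and $1/(k\rho)\lesssim\delta$, we get
\begin{equation}\label{step1}
\mathcal{E}(\hat g)\lesssim E+\delta Q,\qquad Q\lesssim\mathcal{Q}(\hat g)+\delta(Q+E).
\end{equation}

\emph{Step 2: reduction to the values at the saddles.} Let $\Sigma=\sum_jm(z_j)|c_j|^2$ and $h_\pm=\sum_jc_j^\pm\chi_jH_j^\pm$. Since $|H_j^\pm|^2/|f'|\approx1/d$ and $\db_{\pm\ba}H_j^\pm=0$, we have $\mathcal{Q}(h)+\mathcal{E}(h)\lesssim\Sigma$. The pair $\hat g-h$ vanishes near $Z$, so Lemma~\ref{Lem Hardy} yields
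\begin{equation}\label{step2}
\mathcal{Q}(\hat g)\lesssim\mathcal{E}(\hat g)+\Sigma.
\end{equation}

\emph{Step 3: the residue identity.} The distribution $\db(1/f')$ is the sum of the point masses $\pi/f''(z_j)$ at the points $z_j$. We test it against $m\hat g_+\hat g_-$. The terms containing $\ba$ cancel in the product rule, so
\[
\pi\sum_jm(z_j)\,\mathrm{res}_j=-\int\frac{m\,\hat g_-\db_\ba\hat g_++m\,\hat g_+\db_{-\ba}\hat g_-+\hat g_+\hat g_-\db m}{f'}.
\]
The modulus of the right-hand side is $\lesssim(\mathcal{Q}(\hat g)\mathcal{E}(\hat g))^{1/2}+\delta\mathcal{Q}(\hat g)$. By Lemma~\ref{Lem sign} and $I\lesssim Q$,
\[
\Sigma\lesssim(\mathcal{Q}(\hat g)\mathcal{E}(\hat g))^{1/2}+\delta\mathcal{Q}(\hat g)+\delta(Q+E).
\]
We insert this in \eqref{step2} and absorb, which gives $\mathcal{Q}(\hat g)\lesssim\mathcal{E}(\hat g)+\delta(Q+E)$. Then \eqref{step1} gives $Q\lesssim E+\delta Q$, hence $Q\lesssim E$. By \eqref{g}, \ref{Pa} and \ref{Pb}, $E\lesssim\int m\eps K^{-1}|Pv|^2+\delta^2I$. Since $I\lesssim Q$, we conclude that
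\begin{equation}\label{step3}
I+Q+E\lesssim\int\frac{m\eps}K|Pv|^2.
\end{equation}

\emph{Step 4: the second term in \eqref{Carleman}.} We use the second inequality of Lemma~\ref{Lem first}. Outside the discs $D(z_j,\eps(z_j)/16)$, we have $\kappa^2/K\le1/d\lesssim1/\eps$, so this region contributes $O(Q)$. In such a disc $D(0,\rho/4)$, in the local notation, \eqref{cell} gives
\[
\frac{\kappa^2|g_\pm|^2}{K^2\log^2\kappa}\approx\frac{|G_j^\pm|^2}{(k^{-1}+|z|)^2\log^2k}\lesssim\frac{|G_j^\pm|^2}{|z|^2\log^2(\rho/|z|)}.
\]
By the classical logarithmic Hardy inequality, the integral of the last expression over $D(0,\rho/4)$ is $\lesssim\int_{D(0,\rho/4)}(|\nabla G_j^\pm|^2+\rho^{-2}|G_j^\pm|^2)$. This is $\lesssim Q_j+E_j$ by Lemma~\ref{Lem local} and \eqref{QjEj}. Hence $\int m\kappa^2|v|^2/\log^2\kappa\lesssim Q+E$, and \eqref{step3} completes the proof.
\end{proof}

\subsection{Inversion of the maximal operator}
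For slow $m$, let
\[
X_m=L^2(\R^2,mK\eps^{-1}\dd x),\qquad Y_m=L^2(\R^2,m\eps K^{-1}\dd x).
\]
With respect to the unweighted inner product, $X_m$ is the dual of $Y_{1/m}$ and $Y_m$ is the dual of $X_{1/m}$.

\begin{lemma}\label{Lem iso}
For every $F\in Y_m$, there is a unique $v\in X_m$ with $Pv=F$ in the sense of distributions. It satisfies \eqref{Carleman}.
\end{lemma}

\begin{proof}
The weight $1/m$ is slow. So for $\varphi\in C_c^\infty(\R^2)$, Proposition~\ref{Prop Carleman} gives
\[
|\langle\varphi,F\rangle|\le\|\varphi\|_{X_{1/m}}\|F\|_{Y_m}\lesssim\|P^\dagger\varphi\|_{Y_{1/m}}\|F\|_{Y_m}.
\]
The Hahn--Banach theorem provides a solution $v\in X_m$.

It remains to show that every $v\in X_m$ with $Pv\in Y_m$ satisfies \eqref{Carleman}, which also gives uniqueness. We have $L_{\A^\circ}v\in Y_m$ by \ref{Pa} and \ref{Pb}, and $v\in H^2_{\mathrm{loc}}$ by elliptic regularity. Let $w$ be real, Lipschitz and compactly supported. Integrating $\langle L_{\A^\circ}v,w^2v\rangle$ by parts and using $|\Im\A^\circ|\lesssim K$, we find
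\[
\|w\nabla_{\A^\circ}v\|^2\lesssim\|wK^{-1}L_{\A^\circ}v\|^2+\|wKv\|^2+\|v\nabla w\|^2.
\]
Let $\xi_n=\xi(\cdot/n)$, where $\xi$ is a fixed cut-off equal to $1$ near $0$, and take $w=\xi_n(m/(\eps K))^{1/2}$. Since $|\nabla\log(m/(\eps K))|\lesssim K$, the right-hand side is bounded uniformly in $n$. As $\eps\le1\le K$, both $v$ and $\nabla_{\A^\circ}v$ belong to $Y_m$. Therefore
\[
P(\xi_nv)=\xi_nPv-2\nabla\xi_n\cdot\nabla_{\A^\circ}v-v\Delta\xi_n\longrightarrow Pv\qquad\text{in }Y_m.
\]
By density, \eqref{Carleman} holds for the compactly supported $H^2$ functions $\xi_nv$. Fatou's lemma gives it for $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm main}]
Take a smooth real function $\phi$ with $|\phi-\log\kappa|\le1$, and set
\[
\A=\A^\circ-i\nabla\phi=\nabla^\perp\psi+i\nabla(\Re f-\phi).
\]
Then $\curl\A=\B$ and $L_\A+V=e^\phi Pe^{-\phi}$.

If $\mathscr{L}_{\A,V}u=0$, then $v=e^{-\phi}u$ belongs to $X_1$, because $K/\eps\lesssim\kappa^2$. Lemma~\ref{Lem iso} gives $u=0$.

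Next, let $F\in L^2(\R^2)$ and $m=\log^4\kappa$. This weight is slow by \ref{Pb}, and $m\eps/K\lesssim1$. By Lemma~\ref{Lem iso}, there is a solution of $Pv=e^{-\phi}F$ with $\|\kappa(\log\kappa)v\|\lesssim\|\kappa^{-1}F\|$. Hence $u=e^\phi v$ lies in the maximal domain and solves $\mathscr{L}_{\A,V}u=F$. So $\mathscr{L}_{\A,V}$ is bijective, and
\[
\|(\log\kappa)\,\mathscr{L}_{\A,V}^{-1}F\|\lesssim\tau^{-1/2}\|F\|.
\]
For large $\tau$, the norm of the inverse is less than $1/R$. The inverse maps the unit ball into a set that is bounded in $H^2_{\mathrm{loc}}$ and, since $\kappa\to\infty$, has uniformly small tails in $L^2$. It is therefore compact.

If $\B$ and $V$ are bounded, then $\eps$ is constant and we take $\phi=\log\kappa$. In this case $\dv\A=-\frac i2\Delta U$ is bounded. Moreover, $|\A|\lesssim\kappa^2$ by \ref{Pb} and \ref{Pc}, and $U\le C_*(1+|z|^2)$. This proves \eqref{Gaussian}.
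\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor weight}]
Write the operator as $L_{\A'}+V$ with $\A'=(c_1,c_2)/(2i)$, and apply Theorem~\ref{Thm main} to $\curl\A'$ and $V$. The resulting potential is $\A=\A'+i\nabla\varphi$ with $\varphi$ smooth and complex-valued. By \eqref{gauge}, the weight $w=e^{-2\Re\varphi}$ has the required property.
\end{proof}

\section{When the potential grows slowly}\label{Sec slow}

In this section, we write $a=\Im\A$. Implied constants may depend on $\B$, on $\|\dv a\|_\infty$ and on the spectral parameter $\lambda$.

\subsection{Construction of quasimodes}
We start from solutions of $\db_\A u=0$, as in the theory of Aharonov and Casher~\cite{AC}. Where $a$ is large, a small correction turns them into quasimodes for an arbitrary $\lambda$.

\begin{proposition}\label{Prop Weyl}
Under the assumptions of Theorem~\ref{Thm rigid}, suppose that $a$ is unbounded. For all $\lambda\in\C$ and $\gamma\in(0,1)$, there is a non-zero $u\in C_c^\infty(\R^2)$ such that
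\[
\min\big\{\|(L_\A-\lambda)u\|,\ \|(L_{\overline\A}-\overline\lambda)u\|\big\}\le3\gamma\|u\|.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: choice of a disc.} Given $x_0$, set $M=e+|a(x_0)|$, $R=(90\log M/\beta)^{1/2}$ and $D=D(x_0,R)$. Let $\Phi_\pm$ solve
\[
\Delta\Phi_\pm=-\Re\B\mp\dv a\ \text{ in }D,\qquad\Phi_\pm=0\ \text{ on }\partial D.
\]
Then $|\nabla\Phi_\pm|\lesssim R$. We can thus fix an integer $N\ge10$, independent of $x_0$, such that $e^{\Phi_\pm}\le M^{N/4}$. By \eqref{average},
\[
\Phi_+(x_0)+\Phi_-(x_0)=\frac1\pi\int_0^R\Big(\int_{D(x_0,r)}\Re\B\Big)\frac{\dd r}r\ge\frac{\beta R^2}{2\pi}-O(1).
\]
For large $M$, one of the two values is therefore at least $6\log M$.

The function $G=(\log(e+|a|))^{1/2}$ is unbounded and is $o(|x|)$. For $\eta>0$ and $x'\in\R^2$, let $x_0$ maximize $G(x)-\eta|x-x'|$. Then $G(x_0)\ge G(x')$ and $G(x)\le G(x_0)+\eta|x-x_0|$. Choosing first $\eta$ small and then $x'$, we obtain points $x_0$ with $M$ arbitrarily large and
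\[
|a|\le M^{1+1/N}\qquad\text{on }D(x_0,2R).
\]
Replacing $(\A,\lambda)$ by $(\overline\A,\overline\lambda)$ if necessary, we may assume that $\Phi=\Phi_+$ satisfies $e^{\Phi(x_0)}\ge M^6$.

\emph{Step 2: conjugation.} Solve $\db\Theta=\frac i2(A_1+iA_2)$ in $D$. Then $\Delta\Theta=-\B+i\dv\A$. After adding a holomorphic function, we may assume that $\Re\Theta=\Phi$. By \eqref{factor},
\[
e^{-\Theta}(L_\A-\lambda)e^\Theta=-4(\partial+q)\db+W,\qquad q=a_1-ia_2+2\partial\Phi,\quad W=\B-\lambda.
\]
The function $\db(a_1-ia_2)=\frac12(\dv a-i\Im\B)$ is bounded. Subtracting its Cauchy transform over $D(x_0,2R)$ from $a_1-ia_2$, we get a holomorphic function $F$ on that disc. For large $M$,
\[
|q-F|\lesssim R\ \text{ and }\ |F|+|F'|\lesssim M^{1+1/N}\ \text{ on }D,\qquad|F|\ge M/2\ \text{ on }D(x_0,1/M).
\]

\emph{Step 3: the quasimode.} By uniform continuity, there is a smooth $W_\gamma$ with bounded gradient and $|W-W_\gamma|\le\gamma$. Let $\zeta=\zeta_0(M^{-3/4}|F|)$, where $\zeta_0$ is smooth, equals $0$ on $[0,1]$ and equals $1$ on $[2,\infty)$. Define on $D$
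\[
h=\frac{\zeta W_\gamma}{4F},\qquad\omega=\Cau(\mathbf 1_Dh),\qquad y=(F/M)^N(1+\omega).
\]
Then $|h|\lesssim M^{-3/4}$ and $\sup_D|\omega|+\|\partial\omega\|\lesssim RM^{-3/4}$. Also $|\partial h|+|hF'/F|\le C_\gamma M^{-2/5}$. Since $\db y=(F/M)^Nh$,
\[
-4(\partial+q)\db y+Wy=(F/M)^N\Big[W-\zeta W_\gamma+W\omega-4\partial h-4\Big(q-F+N\frac{F'}F\Big)h\Big].
\]
The bracket equals $W-\zeta W_\gamma+o(1)$, uniformly as $M\to\infty$.

Let $u=\chi e^\Theta y$, where $\chi\in C_c^\infty(D,[0,1])$ equals $1$ on $D(x_0,R-1)$ and has uniformly bounded derivatives up to order two. Integration over $D(x_0,1/M)$ gives $\|u\|\gtrsim M^5$. There are three contributions to $\|(L_\A-\lambda)u\|$.
\begin{itemize}
\item The bracket, on the set where $\zeta=1$, contributes at most $(\gamma+o(1))\|u\|$.
\item Where $\zeta\ne1$, we have $e^\Phi|F/M|^N\le2^N$, so the bracket contributes $O(R)$.
\item On the support of $\nabla\chi$, we have $\Phi\lesssim R$, $|q|\lesssim M^2$ and $|(F/M)^N|+|\partial(F/M)^N|\lesssim M$. The terms with derivatives of $\chi$ thus contribute $e^{O(R)}M^3=O(M^4)$.
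\end{itemize}
The claim follows for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm rigid}]
Let $T$ be a closed restriction of $\mathscr{L}_\A$ whose domain contains $C_c^\infty(\R^2)$. Then $T^*$ acts as $L_{\overline\A}$ on $C_c^\infty(\R^2)$. If $\lambda\notin\Spec(T)$, both $T-\lambda$ and $T^*-\overline\lambda$ are bounded below. For unbounded $a$, this contradicts Proposition~\ref{Prop Weyl}, which proves (ii).

For (i), recall that $L_{\Re\A}$ is essentially self-adjoint on $C_c^\infty(\R^2)$ for every smooth real potential~\cite{LS}. If $a$ and $\dv a$ are bounded, then
\[
L_\A-L_{\Re\A}=-2a\cdot\nabla_{\Re\A}-\dv a-|a|^2
\]
has relative bound zero, both as an operator and as a form. So the closures of $L_\A$ and $L_{\overline\A}$ from $C_c^\infty(\R^2)$ are m-sectorial. The adjoint of the second one is $\mathscr{L}_\A$, which is therefore m-sectorial.
\end{proof}

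\subsection{The flux criterion}
What remains is the classical duality between flows and cuts (see, for instance, \cite{St}).

\begin{proof}[Proof of Corollary~\ref{Cor flux}]
If \eqref{subGaussian} holds and $\Spec(\mathscr{L}_\A)\ne\C$, then $a$ is bounded by Theorem~\ref{Thm rigid}, and Stokes' formula gives \eqref{flux}.

Conversely, \eqref{flux} and the coarea formula give $|\int\varphi\Im\B|\le C\|\nabla\varphi\|_{L^1}$ for real $\varphi\in C_c^\infty(\R^2)$. By the Hahn--Banach theorem, $\Im\B=\curl a_0$ for a bounded real vector field $a_0$. Let $\varrho$ be a radial mollifier and $\Gamma_0=\frac1{2\pi}\log|\cdot|$. The function $\Gamma_0-\varrho*\Gamma_0$ has compact support and an integrable gradient. Hence
\[
a=\varrho*a_0+\nabla^\perp(\Gamma_0-\varrho*\Gamma_0)*\Im\B
\]
is smooth and bounded, has bounded divergence, and satisfies $\curl a=\Im\B$. We add $ia$ to any smooth real potential of $\Re\B$ and apply Theorem~\ref{Thm rigid}\,(i).
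\end{proof}

\end{document}
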